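# Super-Brownian motion with a barrier, without the backbone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou, Murillo-Salas and Pérez proved two theorems on supercritical super-Brownian motion with drift and an absorbing barrier. The first gives the survival criterion, the speed of the support and the one-sided FKPP wave. The second gives the tail of the absorbed mass at the critical drift. Their proofs transfer results on branching Brownian motion through the backbone decomposition. We prove both theorems directly from the equation that defines the process. The first follows from two comparison functions and the maximal inequality, and the second from a Riccati equation. The argument also replaces the moment assumption of the second theorem by a weaker condition that is necessary and sufficient.

## 1. Setting and results

Let

$$\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\,\Pi(dr),$$

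where $\alpha>0$, $\beta\ge0$, $\int(r\wedge r^2)\,\Pi(dr)<\infty$ and $\psi(\infty)=\infty$. This function is convex and $C^1$ on $[0,\infty)$. Let $\lambda^*$ be its positive zero and put $c=\sqrt{2\alpha}$. As in [KMP], assume throughout that

$$\int^\infty\Big(\int_{\lambda^*}^{\xi}\psi(\lambda)\,d\lambda\Big)^{-1/2}d\xi<\infty. \tag{1}$$

Under $\mathrm P_x$, let $B$ be Brownian motion with drift $-\rho$ started at $x\ge0$, and let $\tau$ be its hitting time of $0$. The superprocess $X$ is the càdlàg strong Markov process of finite measures on $[0,\infty)$ such that, for bounded Borel $f\ge0$,

$$\mathbb E_\mu e^{-\langle f,X_t\rangle}=e^{-\langle V_tf,\mu\rangle}. \tag{2}$$

Here $V_tf$ is the unique nonnegative solution, bounded on bounded time intervals, of

$$V_tf(x)=\mathrm E_x\Big[f(B_{t\wedge\tau})-\int_0^{t\wedge\tau}\psi\big(V_{t-s}f(B_s)\big)\,ds\Big]. \tag{3}$$

See [Dy, Fi] for the construction. Let $(\mathcal F_t)$ be the filtration of $X$, and put

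$$R_t=\inf\{y>0:X_t(y,\infty)=0\},\qquad \zeta=\inf\{t>0:X_t(0,\infty)=0\}.$$

Since $V_tf(0)=f(0)$, mass at the origin is frozen, and $X_t=X_\zeta$ for $t\ge\zeta$.

A *wave* is a nonnegative solution of

$$\tfrac12\phi''-\rho\phi'=\psi(\phi)\ \text{ on }(0,\infty),\qquad \phi(0+)=0,\quad \phi(\infty)=\lambda^*.$$

We do not require monotonicity.

**Theorem 1.** *Let $\Phi(x)=-\log\mathbb P_{\delta_x}(\zeta<\infty)$.*

*(i) If $\rho<c$, then $\Phi$ is increasing and is the unique wave. For every $x>0$,*

$$\lim_{t\to\infty}R_t/t=c-\rho\qquad \mathbb P_{\delta_x}\text{-a.s. on }\{\zeta=\infty\}.$$

*(ii) If $\rho\ge c$, there is no wave, and $\mathbb P_{\delta_x}(\zeta<\infty)=1$ for every $x>0$.*

When $\rho=c$, let $N=X_\zeta(\{0\})$ be the total absorbed mass.

**Theorem 2.** *Let $\rho=c$ and $x>0$. Then*

$$\mathbb P_{\delta_x}(N>t)\sim\frac{c\,x\,e^{cx}}{t(\log t)^2}\qquad(t\to\infty) \tag{4}$$

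*if and only if*

$$\int_{(t,\infty)}r\,\Pi(dr)=o\big((\log t)^{-2}\big)\qquad(t\to\infty). \tag{5}$$

In [KMP] the absorbed mass is written $\|Y_{D_{-z}}\|$, for a process started at $\delta_x$ with the barrier at $-z$. The spatial marginal of their exit measure at time $t$ is defined by (2) and (3), translated by $z$. Thus $\|Y_{D_{-z}}\|$ has the law of $N$ under $\mathbb P_{\delta_{x+z}}$.

### Previous results

Theorem 1 is [KMP, Theorem 1.1]. The proof there rests on three substantial results:

- the pathwise backbone decomposition [BKM];
- the speed of killed branching Brownian motion [HHK], extended from binary to general offspring laws;
- the speed of super-Brownian motion without a barrier [KLMR].

The asymptotic (4) is [KMP, Theorem 1.3], where it is proved assuming $\int_1^\infty r(\log r)^{2+\varepsilon}\,\Pi(dr)<\infty$ for some $\varepsilon>0$. That proof uses the backbone, the branching process of exit masses from [KLMR], and Maillard's estimate for branching Brownian motion [Ma]. Maillard's estimate in turn uses the asymptotic $Kxe^{-cx}$ of the critical travelling wave. He remarks that, by a theorem of Yang and Ren [YR], an $L(\log L)^2$ moment suffices in the particle case.

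Later work, such as Zhu's large deviation theorem [Zh], studies finer properties of $R_t$. I know of no simpler proof of the two theorems in this generality than the one in [KMP].

### What is new

The proofs below use none of the results just listed. They involve no particle system, backbone or spine, and assume nothing about travelling waves. Apart from the definition of $X$, they use Itô calculus, basic martingale theory, existence and uniqueness for ODEs, and Karamata's Tauberian theorem.

The equivalence in Theorem 2 also appears to be new. Markov's inequality and dominated convergence show that (5) holds whenever $\int_1^\infty r(\log r)^2\,\Pi(dr)<\infty$, so Theorem 2 contains the result of [KMP]. Condition (5) is strictly weaker than this moment condition. For an example, take $\beta>0$ and

$$\Pi(dr)=\frac{\mathbf 1_{\{r>3\}}\,dr}{r^2(\log r)^3\log\log r}.$$

The individual devices are classical. Multiplicative martingales for the KPP equation go back to McKean [Mc] and Neveu [Ne], and are used to identify one-sided waves in [HHK, KMP]. Small oscillatory subsolutions are standard in KPP theory [AW]. Solutions that blow up are due to Keller [Ke] and Osserman [Os], and were applied to supports of superprocesses by Iscoe [Is], Pinsky [Pi] and Sheu [Sh]. Our bound $\Phi\le\lambda^*$ is Grey's argument [Gr]. The link between absorbed mass and a travelling wave comes from [Ne, KLMR], and the use of a Tauberian theorem follows [Ma].

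## 2. Comparison and stationary solutions

Write

$$2\psi(\lambda)=\big(k(\lambda)-c^2\big)\lambda,\qquad k(\lambda)=2\beta\lambda+2\int j(\lambda r)\,r\,\Pi(dr),\qquad j(z)=\int_0^1(1-e^{-zu})\,du.$$

The function $k$ is continuous and strictly increasing, with $k(0)=0$. Put $\mathcal A_bf=f''-2bf'-2\psi(f)$. Differentiation gives, for $f=e^{bx}y\ge0$,

$$\mathcal A_bf=e^{bx}\big[y''+(c^2-b^2-k(f))\,y\big]. \tag{6}$$

**Lemma 1 (comparison).** *Let $f\ge0$ be bounded and Borel, and let $T=t\wedge\tau$. Under $\mathrm P_x$, let $H\ge0$ be a bounded continuous adapted process. Suppose that $H_s-\int_0^s\psi(H_r)\,dr$, stopped at $T$, is a supermartingale, and that $H_T\ge f(B_T)$. Then $H_0\ge V_tf(x)$. If it is instead a submartingale and $H_T\le f(B_T)$, then $H_0\le V_tf(x)$.*

*Proof.* Put $U_s=V_{t-s}f(B_s)$, so that $U_T=f(B_T)$. By (3) and the Markov property, $U_s-\int_0^s\psi(U_r)\,dr$, stopped at $T$, is a martingale of the Brownian filtration. We take its continuous version.

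Since $\psi$ is locally Lipschitz, $\psi(H)-\psi(U)=q\,(H-U)$ for a bounded process $q$. In the first case, integration by parts shows that

$$e^{-\int_0^sq_r\,dr}(H_s-U_s),$$

stopped at $T$, is a bounded supermartingale. Its final value is nonnegative, so its initial value is too. The second case is symmetric. ∎

**Lemma 2 (moving profiles).** *Let $v\ge0$ and $b=\rho+v$. Let $f:\mathbb R\to[0,\infty)$ be bounded, continuous, nondecreasing and piecewise $C^2$, with finitely many pieces. Put*

$$M_t=\exp\big(-\langle f(\cdot-vt),X_t\rangle\big).$$

*(a) If $\mathcal A_bf\ge0$ on each piece, $f'$ has no downward jump, and $f=0$ on $(-\infty,0]$, then $M$ is a supermartingale.*

*(b) If $\mathcal A_bf\le0$ on each piece and $f'$ has no upward jump, then $M$ is a submartingale.*

*Proof.* Write $f_r=f(\cdot-vr)$. Fix $r,t\ge0$ and let $H_s=f_{r+s}(B_s)$. The process $B_s-vs$ has drift $-b$. By the Itô–Tanaka formula, $H-\int\psi(H)$ is therefore a submartingale in case (a) and a supermartingale in case (b).

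If $T=t$, then $H_T=f_{r+t}(B_T)$. If $T<t$, then $H_T=f_{r+T}(0)\ge f_{r+t}(0)$, with equality in case (a). Lemma 1 gives $V_tf_{r+t}\ge f_r$ in case (a) and $V_tf_{r+t}\le f_r$ in case (b). Now apply (2) and the Markov property of $X$. ∎

Call a bounded Borel function $u\ge0$ on $[0,\infty)$ *stationary* if $V_tu=u$ for all $t$.

**Lemma 3.**

*(a) A bounded $u\ge0$ is stationary if and only if $u\in C^2[0,\infty)$ and $\mathcal A_\rho u=0$.*

*(b) Suppose $u$ is stationary, $u\le\lambda^*$, $u(0)<\lambda^*$ and $\liminf_{x\to\infty}u(x)>0$. Then $u'>0$ on $[0,\infty)$ and $u(\infty)=\lambda^*$.*

*(c) If $\rho\ge c$, a stationary function is determined by its value at $0$.*

*Proof.* (a) A bounded solution of the ODE satisfies (3), by Itô's formula.

Conversely, let $u$ be stationary. By (3), it is the uniform limit as $t\downarrow0$ of the continuous functions $x\mapsto\mathrm E_xu(B_{t\wedge\tau})$, so it is continuous. Also by (3), $u(B_t)-\int_0^t\psi(u(B_s))\,ds$, stopped at $\tau$, is a martingale. On an interval $[0,n]$, solve the linear equation $\frac12w''-\rho w'=\psi(u)$ with $w=u$ at both endpoints. Then $(u-w)(B)$, stopped on leaving $(0,n)$, is a bounded martingale with final value $0$. Hence $u=w$ on $[0,n]$.

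(b) If $u$ touched $\lambda^*$, its derivative would vanish there, and ODE uniqueness would give $u\equiv\lambda^*$. So $u<\lambda^*$. Since

$$(e^{-2\rho x}u')'=2e^{-2\rho x}\psi(u)\le0,$$

once $u'$ is nonpositive it stays nonpositive. Thus $u$ is eventually monotone and has a limit $L>0$. Letting $x\to\infty$ in (3) gives $\psi(L)=0$, so $L=\lambda^*$. As $u<L$, the derivative can never have become nonpositive.

(c) Let $u_1,u_2$ be stationary with $u_1(0)=u_2(0)$, and put $y_i=e^{-\rho x}u_i$. By (6),

$$y_i''=(\rho^2-c^2+k(u_i))\,y_i.$$

So $(y_1-y_2)''>0$ wherever $y_1>y_2$, and $y_1-y_2$ has no positive interior maximum. It vanishes at $0$ and at $\infty$, so $y_1\le y_2$. By symmetry, $y_1=y_2$. ∎

## 3. Proof of Theorem 1

Put $\chi(x)=1\wedge x$. We use the maximal inequality $\mathbb P(\sup_tS_t\ge\eta)\le\mathbb ES_0/\eta$, valid for nonnegative right-continuous supermartingales $S$.

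### Step 1. The extinction probability, and part (ii)

For large $\xi$ we have $\int_{\lambda^*}^\xi\psi\le\xi\psi(\xi)=O(\psi(\xi)^2)$. So (1) implies $\int^\infty d\xi/\psi(\xi)<\infty$. Define $m(t)>\lambda^*$ by

$$\int_{m(t)}^\infty\frac{d\xi}{\psi(\xi)}=t.$$

Then $m'=-\psi(m)$, and $m$ decreases from $\infty$ to $\lambda^*$. Given $n$, choose $\varepsilon>0$ with $m(\varepsilon)\ge n$. Lemma 1 with $H_s=m(t+\varepsilon-s)$ gives $V_t(n\chi)\le m(t)$.

Take $f=n\chi$ in (2), and let $n\to\infty$ and then $t\to\infty$. Bounded convergence gives

$$\mathbb P_\mu(\zeta<\infty)=e^{-\langle\Phi,\mu\rangle},\qquad 0\le\Phi\le\lambda^*,\qquad\Phi(0)=0.$$

By the Markov property,

$$\mathbb P_\mu(\zeta<\infty\mid\mathcal F_t)=e^{-\langle\Phi,X_t\rangle}. \tag{7}$$

Taking expectations shows that $\Phi$ is stationary. In particular it is $C^1$ up to $0$, so $\Phi\le C\chi$ for some $C$. Lévy's zero–one law applied to (7) now gives, along the integers,

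$$\langle\chi,X_n\rangle\to\infty\qquad\text{a.s. on }\{\zeta=\infty\}. \tag{8}$$

Every wave $\phi$ is also stationary. Indeed it is bounded, and the equation $(e^{-2\rho x}\phi')'=2e^{-2\rho x}\psi(\phi)$ shows that it is $C^2$ up to $0$.

If $\rho\ge c$, Lemma 3(c) shows that the only stationary function vanishing at $0$ is the zero function. Hence $\Phi\equiv0$ and there is no wave. This proves (ii).

For the rest of the section, $\rho<c$.

### Step 2. Lower bound on the speed

Fix $b$ with $\max(\rho,0)<b<c$, and put $v=b-\rho$. Choose $\omega>0$ with $\omega^2<c^2-b^2$. Let $x_0$ be the first positive critical point of $e^{bx}\sin\omega x$, and define

$$g(x)=\begin{cases}0,&x\le0,\\ \varepsilon e^{bx}\sin\omega x,&0\le x\le x_0,\\ g(x_0),&x>x_0.\end{cases}$$

Take $\varepsilon>0$ so small that $k(g)\le c^2-b^2-\omega^2$. By (6),

$$\mathcal A_bg=(c^2-b^2-\omega^2-k(g))\,g\ge0\quad\text{on }(0,x_0).$$

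On the two constant pieces, $\mathcal A_bg=(c^2-k(g))\,g\ge0$. The only jump of $g'$ is upward, at $0$.

By Lemma 2(a), $\exp(-\langle g(\cdot-vt),X_t\rangle)$ is a supermartingale. It equals $1$ whenever $R_t\le vt$. The maximal inequality therefore gives, for every $\mu$,

$$\mathbb P_\mu(R_t\le vt\text{ for some }t\ge0)\le e^{-\langle g,\mu\rangle}. \tag{9}$$

The event $A=\{\liminf_t R_t/t<v\}$ is invariant under time shifts and is contained in the event in (9). Moreover $g\ge\delta\chi$ on $[0,\infty)$ for some $\delta>0$. Hence

$$\mathbb P_{\delta_x}(A\mid\mathcal F_n)=\mathbb P_{X_n}(A)\le e^{-\delta\langle\chi,X_n\rangle}.$$

The left side tends to $\mathbf 1_A$ almost surely. By (8), the right side tends to $0$ on survival. Letting $b\uparrow c$ along a sequence, we get $\liminf_tR_t/t\ge c-\rho$ almost surely on $\{\zeta=\infty\}$.

### Step 3. Upper bound on the speed

Now put $v=c-\rho$. Let $y=\lambda^*$ on $(-\infty,0]$, and continue $y$ to the right by solving

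$$y''=k(y)\,y,\qquad y(0)=\lambda^*,\quad y'(0)=0.$$

For $x>0$ this solution is increasing and convex, and

$$(y')^2=2\int_{\lambda^*}^y\lambda k(\lambda)\,d\lambda\ge4\int_{\lambda^*}^y\psi(\lambda)\,d\lambda.$$

By (1), it blows up at a finite point $\ell$.

Put $h=e^{cx}y$ on $(-\infty,\ell)$ and $h=\infty$ on $[\ell,\infty)$. By (6),

$$\mathcal A_ch=e^{cx}\big(y''-k(h)y\big)\le0,$$

because $y''=0$ for $x<0$ and $h\ge y$ for $0<x<\ell$. A constant $n>\lambda^*$ also satisfies $\mathcal A_cn\le0$. So Lemma 2(b) applies to every translate of $h\wedge n$. Under $\mathbb P_{\delta_x}$, for $a\ge x$, the process

$$S^n_t=1-\exp\big(-\langle(h\wedge n)(\cdot-a-vt),X_t\rangle\big)$$

is thus a nonnegative supermartingale with $S_0^n\le\lambda^*e^{c(x-a)}$.

The processes $S^n$ increase with $n$. If $R_t>vt+a+\ell$, then $S_t^n\uparrow1$. The maximal inequality at level $1/2$ gives

$$\mathbb P_{\delta_x}(R_t>vt+a+\ell\text{ for some }t\ge0)\le2\lambda^*e^{c(x-a)}.$$

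Letting $a\to\infty$ shows that $\sup_t(R_t-vt)<\infty$ almost surely. Together with Step 2, this proves the strong law.

### Step 4. The wave

Extinction implies the event in (9), so $\Phi\ge g$. By Lemma 3(b), $\Phi$ is an increasing wave.

Let $\phi$ be any wave. By ODE uniqueness, $\phi$ and $\phi'$ have no common zero in $[0,\infty)$. Since $\phi\ge0$, this gives $\phi'(0)>0$ and $\phi>0$ on $(0,\infty)$. As $\phi(\infty)>0$, we have $\phi\ge\delta\chi$ for some $\delta>0$. Stationarity and (8) now give

$$e^{-\phi(x)}=\mathbb E_{\delta_x}e^{-\langle\phi,X_n\rangle}\longrightarrow\mathbb P_{\delta_x}(\zeta<\infty).$$

So $\phi=\Phi$. ∎

## 4. Proof of Theorem 2

Let $\rho=c$. We use Karamata's theorem in the following form [Fe, XIII.5, Theorem 2]. If $J$ is continuous and nondecreasing, $J(0)=0$, and $L$ is slowly varying at infinity, then

$$\int_0^\infty e^{-\theta r}\,dJ(r)\sim\theta^{-1}L(1/\theta)\ \ (\theta\downarrow0)\quad\Longleftrightarrow\quad J(t)\sim tL(t)\ \ (t\to\infty).$$

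### Step 1. A Riccati equation

For $0<\theta<\lambda^*$, put $u_\theta(x)=-\log\mathbb E_{\delta_x}e^{-\theta N}$. By Theorem 1(ii), the total mass of $X_t$ is eventually equal to $N$. So $u_\theta=\lim_{t\to\infty}V_t\theta$.

Lemma 1 with constant $H$ gives $\theta\le V_t\theta\le\lambda^*$. Let $t\to\infty$ in $V_sV_t\theta=V_{s+t}\theta$, using (2) and bounded convergence. This shows that $u_\theta$ is stationary, and clearly $u_\theta(0)=\theta$.

Lemma 3(b) gives $u_\theta'>0$. By (6), the positive function $e^{-cx}u_\theta(x)$ is convex. It tends to $0$, so its derivative is negative. Hence $F(\theta):=u_\theta'(0)$ satisfies

$$0<F(\theta)<c\theta. \tag{10}$$

By Lemma 3(c), $u_\theta(x+\cdot)=u_{u_\theta(x)}$, and therefore $u_\theta'=F(u_\theta)$. In particular $F=u_\theta'\circ u_\theta^{-1}$ on $[\theta,\lambda^*)$, so $F$ is $C^1$ on $(0,\lambda^*)$.

Now run this first-order equation backwards: let $\Psi'=-F(\Psi)$ with $\Psi(0)=\lambda^*/2$. By (10), $\Psi$ exists on $[0,\infty)$, stays positive and decreases to $0$. ODE uniqueness gives

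$$u_{\Psi(s)}(x)=\Psi(s-x),\qquad0\le x\le s. \tag{11}$$

Consequently $\Psi''+2c\Psi'=(k(\Psi)-c^2)\Psi$. Put

$$p=c+\Psi'/\Psi,\qquad\kappa=k(\Psi).$$

Then $0<p<c$, the function $\kappa$ decreases to $0$, and

$$p'=\kappa-p^2. \tag{12}$$

For any $\varepsilon>0$ and all large $s$, we have $p'(s)\le-\varepsilon^2/2$ whenever $p(s)\ge\varepsilon$. So $p\to0$, that is, $\Psi'/\Psi\to-c$. It follows that

$$\log(1/\Psi(s))\sim cs,\qquad\Psi(s-x)/\Psi(s)\to e^{cx}. \tag{13}$$

Fix $x>0$. We show that each of (4) and (5) is equivalent to

$$p(s-x)-p(s)\sim x/s^2\qquad(s\to\infty). \tag{14}$$

### Step 2. Equivalence of (5) and (14)

Let $G(t)=\int_{(t,\infty)}r\,\Pi(dr)$. The function $j$ is increasing, $j(z)\le1\wedge z$, and $j(1)=1/e$. Splitting the integral that defines $k(\theta)$ at $1$ and at $\theta^{-1/2}$ gives the upper bound in

$$e^{-1}G(1/\theta)\le\tfrac12k(\theta)\le G(\theta^{-1/2})+O(\theta^{1/2})\qquad(\theta\downarrow0).$$

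The lower bound comes from keeping only $r>1/\theta$. So (5) is equivalent to $k(\theta)=o((\log\theta)^{-2})$. By (13), this is equivalent to $\kappa(s)=o(s^{-2})$.

Suppose $\kappa(s)=o(s^{-2})$. By (12),

$$(1/p)'=1-\kappa/p^2\le1.$$

Thus $1/p=O(s)$, and so $\kappa/p^2\to0$. The same equation now gives $(1/p)'\to1$. Hence $p\sim1/s$ and $-p'=p^2(1/p)'\sim s^{-2}$. Integrating over $[s-x,s]$ gives (14).

Conversely, assume (14). Sum it at the points $s+x,s+2x,\dots$ and use $p\to0$ to obtain $p(s)\sim1/s$. Since $\kappa$ is decreasing, (12) gives

$$x\kappa(s)\le\int_{s-x}^s\kappa=p(s)-p(s-x)+\int_{s-x}^sp^2=o(s^{-2}).$$

### Step 3. Equivalence of (14) and (4)

Write $\theta=\Psi(s)$ and $w(\theta)=u_\theta(x)$. By (11), $w(\theta)=\Psi(s-x)$ and $w'(\theta)=\Psi'(s-x)/\Psi'(s)$. Since $\Psi'=-(c-p)\Psi$,

$$w-\theta w'=w\,\frac{p(s-x)-p(s)}{c-p(s)}.$$

Also $w\sim e^{cx}\theta$, by (13).

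Put $J(t)=\int_0^tr\,\mathbb P_{\delta_x}(N>r)\,dr$. Fubini's theorem gives

$$\begin{aligned}\theta^2\int_0^\infty e^{-\theta r}\,dJ(r)&=\mathbb E_{\delta_x}\big[1-e^{-\theta N}-\theta Ne^{-\theta N}\big]\\&=1-e^{-w}-\theta w'e^{-w}\\&=e^{-w}(w-\theta w')+O(\theta^2).\end{aligned}$$

Therefore

$$\theta\int_0^\infty e^{-\theta r}\,dJ(r)=\Big(\frac{e^{cx}}c+o(1)\Big)\big(p(s-x)-p(s)\big)+O(\theta).$$

Let $K=cxe^{cx}$. Since $\log(1/\theta)\sim cs$, condition (14) holds exactly when the left side is asymptotic to $K/(\log\theta)^2$. By Karamata's theorem, this is equivalent to

$$J(t)\sim Kt/(\log t)^2. \tag{15}$$

Integrating (4) gives (15). Conversely, assume (15). For $\eta>1$, monotonicity of the tail gives

$$\mathbb P_{\delta_x}(N>\eta t)\le\frac{2\,(J(\eta t)-J(t))}{(\eta^2-1)t^2}\le\mathbb P_{\delta_x}(N>t).$$

The middle term is asymptotic to $2K/\big((\eta+1)\,t(\log t)^2\big)$. So every limit point of $t(\log t)^2\,\mathbb P_{\delta_x}(N>t)$ lies between $2K/(\eta+1)$ and $2K\eta/(\eta+1)$. Letting $\eta\downarrow1$ gives (4). ∎

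## References

[AW] D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978), 33–76.

[BKM] J. Berestycki, A. E. Kyprianou and A. Murillo-Salas, The prolific backbone for supercritical superprocesses, *Stochastic Process. Appl.* 121 (2011), 1315–1331.

[Dy] E. B. Dynkin, Superprocesses and partial differential equations, *Ann. Probab.* 21 (1993), 1185–1262.

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Fi] P. J. Fitzsimmons, Construction and regularity of measure-valued Markov branching processes, *Israel J. Math.* 64 (1988), 337–361.

[Gr] D. R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes, *J. Appl. Probab.* 11 (1974), 669–677.

[HHK] J. W. Harris, S. C. Harris and A. E. Kyprianou, Further probabilistic analysis of the Fisher–Kolmogorov–Petrovskii–Piscounov equation: one sided travelling-waves, *Ann. Inst. H. Poincaré Probab. Statist.* 42 (2006), 125–145.

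[Is] I. Iscoe, On the supports of measure-valued critical branching Brownian motion, *Ann. Probab.* 16 (1988), 200–221.

[Ke] J. B. Keller, On solutions of $\Delta u=f(u)$, *Comm. Pure Appl. Math.* 10 (1957), 503–510.

[KLMR] A. E. Kyprianou, R.-L. Liu, A. Murillo-Salas and Y.-X. Ren, Supercritical super-Brownian motion with a general branching mechanism and travelling waves, arXiv:1005.3659.

[KMP] A. E. Kyprianou, A. Murillo-Salas and J. L. Pérez, An application of the backbone decomposition to supercritical super-Brownian motion with a barrier, arXiv:1108.4356.

[Ma] P. Maillard, The number of absorbed individuals in branching Brownian motion with a barrier, arXiv:1004.1426.

[Mc] H. P. McKean, Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov, *Comm. Pure Appl. Math.* 28 (1975), 323–331.

[Ne] J. Neveu, Multiplicative martingales for spatial branching processes, in *Seminar on Stochastic Processes 1987*, Birkhäuser, 1988, 223–241.

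[Os] R. Osserman, On the inequality $\Delta u\ge f(u)$, *Pacific J. Math.* 7 (1957), 1641–1647.

[Pi] R. G. Pinsky, On the large time growth rate of the support of supercritical super-Brownian motion, *Ann. Probab.* 23 (1995), 1748–1754.

[Sh] Y.-C. Sheu, Lifetime and compactness of range for super-Brownian motion with a general branching mechanism, *Stochastic Process. Appl.* 70 (1997), 129–141.

[YR] T. Yang and Y.-X. Ren, Limit theorem for derivative martingale at criticality w.r.t. branching Brownian motion, *Statist. Probab. Lett.* 81 (2011), 195–200.

[Zh] Y. Zhu, A large deviation theorem for a supercritical super-Brownian motion with absorption, *J. Appl. Probab.* (2023), doi:10.1017/jpr.2023.1.
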